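\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\B{\mathbb{B}}
\def\ball{\mathbb{B}^d_{\mathbb{N}}}
\def\cball{\overline{\mathbb{B}}{}^d_{\mathbb{N}}}
\def\hardy{\mathbb{H}^2_d}
\def\mult{\mathbb{H}^\infty_d}
\def\A{\mathcal{A}_d}
\def\mrt{\mathrm{t}}
\def\eps{\epsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cp}{Cap}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\begin{document}
\title{Fatou's Theorem on the Matrix Boundary\\ of the Non-commutative Ball}
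\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Fatou's theorem, a positive harmonic function in the disk has non-tangential limits off a set of length zero, and integrating these limits returns the absolutely continuous part of its representing measure. Jury and Martin proved an operator-theoretic version of the second statement for non-commutative (NC) measures. They asked whether the theorem has an exact analogue, with boundary values taken on the boundary of the NC unit row-ball.

We show that it does. Every NC Herglotz function, and every element of the full Fock space, has non-tangential limits at all boundary points of all matrix sizes outside a set of capacity zero. The exceptional set cannot be reduced, and the sets of capacity zero are exactly the null sets for NC absolute continuity. The Fock inner product is an asymptotic integral of boundary values over row co-isometries, and truncated integrals of the boundary values of the Poisson transform recover the absolutely continuous part of an arbitrary NC measure.
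\end{abstract}

\section{Introduction}

This paper concerns the boundary values of analytic functions of several non-commuting matrices. The model is Fatou's theorem \cite{Fatou}, which says two things about the Poisson integral of a positive measure on the circle: it has finite non-tangential limits almost everywhere, and the limit function is the density of the absolutely continuous part of the measure. We prove analogues of both statements in the NC unit row-ball, and we determine what `almost everywhere' has to mean there.

The row-ball, $\ball$, consists of the $d$-tuples $Z$ of square matrices, of any size, with $\sum Z_jZ_j^*<I$. Its Hardy space is the full Fock space, $\hardy$. The role of a measure on the circle is played by an \emph{NC measure}, a positive functional $\mu$ on the operator system spanned by the words $L^\alpha$ in the left free shifts and their adjoints. Each NC measure has a Herglotz--Riesz transform $H_\mu$, and $\re H_\mu\geq0$ is its Poisson transform. In \cite{JM}, Jury and Martin decomposed $\mu=\mu_{ac}+\mu_s$, represented $\mu_{ac}$ by a positive operator $T$ in $\hardy$, and proved that $\re H_\mu(rR)\to T$ in the strong resolvent sense, where $R$ is the right free shift. No point of the matrix boundary appears in this statement. In \cite[Remark 1.1]{JM} they raise three questions which their method leaves aside. Do elements of $\hardy$ have boundary values on $\partial\ball$? Is the Fock inner product given by integration over the boundary? Is there an exact analogue of Fatou's theorem? We answer all three affirmatively.

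The first difficulty is that no single measure on the boundary can replace arc length. The invariant measures on the row co-isometries lead to a different inner product \cite{PV}, and they ignore many sets on which boundary values do exist. The natural substitute is a capacity. However, the NC Szeg\H{o} kernel $(I-\sum Z_j\otimes\overline{Y_j})^{-1}$ is matrix-valued, and it need not have positive real part, since $\sum Z_j\otimes\overline{Y_j}$ can have norm close to $\sqrt d$. Our remedy is to take the trace in the second factor. The result depends only on the similarity class of $Y$, and this forces it to have positive real part. Traces therefore carry a scalar potential theory. Control of traces turns out to be enough, because each function we consider is dominated by a positive matrix-valued pluriharmonic function.

\begin{remark}[On earlier work]
On $1\times1$ matrices the Fock space restricts to the Drury--Arveson space. There, Chalmoukis and Hartz \cite{CH} constructed a capacity and proved that Kor\'anyi limits exist off a set of capacity zero. They also identified the sets of capacity zero with the totally null sets, characterized Henkin measures by energy, and derived a necessary condition for cyclicity. Theirs is the closest earlier work. Sections \ref{cap}--\ref{null} follow their plan (energy, a weak type inequality, capacitability), and we claim no novelty for the scalar case of these results. The linearization behind Lemma \ref{radial} goes back to Kolmogorov, Seliverstov and Plessner \cite[Chapter XIII]{Zyg}.

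At matrix points, boundary values have been studied at individual points in \cite{KS} and for rational functions in \cite{JMS}. The one-variable theorem, applied on slices, gives radial limits almost everywhere for rotation-invariant measures, but it says nothing about sets such as that of Example \ref{real}. We know of no earlier description of the exceptional sets at matrix levels, and of no boundary formula for the Fock inner product or for $\mu_{ac}$.
\end{remark}

\subsection{Readers' guide}
Section \ref{back} states the results we quote and proves two elementary lemmas. Section \ref{cap} constructs the capacity; its null sets are called \emph{polar}. Section \ref{bv} proves a weak type $(1,1)$ maximal inequality, Theorem \ref{max}, and deduces the existence of boundary values together with its converse. Section \ref{null} relates polar sets to the Lebesgue decomposition of \cite{JM}. In particular, Theorem \ref{dlvp} locates the singular part of a measure on the irreducible points as the part carried by the set where its potential is infinite. Section \ref{RN} proves the integral formulae. Theorems \ref{fatou}, \ref{sharp}, \ref{nullsets}, \ref{inner} and \ref{main} combine to give:

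\begin{thm*}[Fatou theorem on the matrix boundary]
Let $\mu$ be an NC measure and let $f,g\in\hardy$.
\begin{enumerate}
\item $f$ and $H_\mu$ have finite non-tangential limits, $f(X)$ and $H_\mu(X)$, at every $X\in\partial\ball$ outside a polar set.
\item For a Borel set $E\subseteq\partial\ball$ the following are equivalent: $E$ is polar; some bounded NC function has no radial limit at any point of $E$; $\sigma(E)=0$ for every measure $\sigma$ whose NC measure $L^\alpha\mapsto\int\Tr X^\alpha\,d\sigma$ is absolutely continuous.
\item There are probability measures $\sigma_n$ on row co-isometries and unit vectors $v_n$, independent of $f$, $g$ and $\mu$, such that
$$ \ip{f}{g}_{\hardy}=\lim_{n\to\infty}\int\ip{f(X)v_n}{g(X)v_n}\,d\sigma_n(X), $$
and such that, with $W(X):=\re H_\mu(X)$, every free polynomial $p$ obeys
$$ \mu_{ac}(p^*p)=\lim_{\eps\downarrow0}\,\limsup_{n\to\infty}\int\Big\langle p^\mrt(X)v_n,\frac{W(X)}{I+\eps W(X)}\,p^\mrt(X)v_n\Big\rangle\,d\sigma_n(X). $$
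The same holds with $\liminf$ in place of $\limsup$.
\end{enumerate}
\end{thm*}

Here $p^\mrt$ is obtained from $p$ by reversing all words. For $d\geq2$, none of the limit in $n$, the vectors $v_n$ or the truncation in $\eps$ can be dispensed with; see Remark \ref{needed}.

\section{Background: NC functions and NC measures}\label{back}

\subsection{The free Hardy space}
Fix $d\in\N$. Greek letters $\alpha,\beta,\gamma$ denote words in $\{1,\dots,d\}$, and $\alpha^\mrt$ is the reversed word. Inner products are conjugate linear in the first argument, and $\Tr$ is the \emph{unnormalized} trace. For a $d$-tuple of matrices put $\|Z\|:=\|\sum Z_jZ_j^*\|^{1/2}$. Let $\B^d_n$ be the open unit ball for this norm among $n\times n$ tuples, and let
$$ \ball:=\bigsqcup_n\B^d_n,\qquad \cball:=\bigsqcup_n\overline{\B^d_n},\qquad \partial\ball:=\cball\setminus\ball . $$
With the disjoint union topology, $\cball$ is a locally compact Polish space.

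By an \emph{NC function} we mean a graded function on $\ball$ which respects direct sums and similarities and is bounded on $r\ball$ for each $r<1$. It has a power series $f=\sum\hat f_\alpha z^\alpha=\sum_kf_k$, with $f_k$ homogeneous of degree $k$ \cite{KVV,Pop-holo}. The Fock space $\hardy$ consists of the series with $\|f\|_2^2:=\sum|\hat f_\alpha|^2<\infty$. For any tuple $X$,
\begin{equation}\label{hom}
\|f_k(X)\|\leq\|f_k\|_2\,\|X\|^k,
\end{equation}
so evaluation at a point of $\ball$ is bounded on $\hardy$.

Let $L_j$ and $R_j$ be left and right multiplication by $z_j$ on $\hardy$. They are interchanged by the unitary $U_\mrt:f\mapsto f^\mrt$ which reverses words. The algebra $\mult$ of bounded NC functions lies in $\hardy$. For $f\in\mult$ we have $\|f(L)\|=\|f\|_\infty$, and $f(rL)\to f(L)$ strongly as $r\uparrow1$ \cite{Pop-holo,SSS}. If $(f^{(j)})$ is bounded in $\mult$ and $\|f^{(j)}\|_2\to0$, then $f^{(j)}(L)\to0$ strongly, as one checks on polynomials.

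Let $\A$ be the norm closure of the polynomials in $L$, and let $\mathscr{A}_d$ be the norm closure of $\A+\A^*$. We identify a polynomial $p$ with $p(L)$ when convenient. For $X\in\cball$ there is a unital completely positive map $P_X$ on $C^*(L)$ with $P_X(L^\alpha)=X^\alpha$ \cite{Pop-Poisson}.

\subsection{NC measures}
An \emph{NC measure} is a positive linear functional $\mu$ on $\mathscr{A}_d$. A \emph{Herglotz function} is an NC function with $\re H\geq0$. Up to imaginary constants, the Herglotz functions are exactly the transforms
\begin{equation}\label{herg}
H_\mu(Z):=\mu(I)I+2\sum_{\alpha\neq\emptyset}\overline{\mu(L^{\alpha^\mrt})}\,Z^\alpha
\end{equation}
of NC measures \cite{Pop-harm}, \cite[Section 3]{JM}. One calls $\mu$ \emph{absolutely continuous} if the form $a\mapsto\mu(a^*a)$, with domain $\A\subset\hardy$, is closable. Equivalently, this form is lower semicontinuous for $\|\cdot\|_2$ \cite{Simon}. We use the following results.

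\begin{thm}[{\cite[Theorems 4.2, 5.6, 5.7, 6.13 and Remark 6.20]{JM}}]\label{JMthm}
Let $\mu$ be an NC measure.
\begin{enumerate}
\item There is a largest absolutely continuous NC measure $\mu_{ac}\leq\mu$. For every polynomial $p$,
\begin{equation}\label{lsc}
\mu_{ac}(p^*p)=\min\Big\{\liminf_j\mu(a_j^*a_j)\ :\ a_j\in\A,\ \|a_j1-p\|_2\to0\Big\},
\end{equation}
and the minimum is attained along a sequence of polynomials.
\item There is a self-adjoint $T\geq0$ in $\hardy$ with $\mu_{ac}(p^*p)=\|\sqrt T\,p\|_2^2$ for all polynomials $p$. For each $\eps>0$ there is an $x\in\hardy$ such that $a:=x^{-1}\in\mult$, $\|a\|_\infty\leq1$,
$$ \|p\,x^\mrt\|_2^2=\|p\|_2^2+\eps\,\mu_{ac}(p^*p)\qquad\text{and}\qquad a(R)a(R)^*=(I+\eps T)^{-1}. $$
\end{enumerate}
\end{thm}

Formula (\ref{lsc}) restates Simon's construction \cite{Simon}. One inequality is the lower semicontinuity of $\mu_{ac}$. For the other, approximate the vector $Q_{ac}p$ of \cite[Theorem 4.2]{JM} by polynomials in the form norm. We put $\mu_s:=\mu-\mu_{ac}$, and $\mu$ is \emph{singular} if $\mu_{ac}=0$. Taking $\eps=1$ and $y=x^\mrt$ shows that an absolutely continuous $\mu$ has the form
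\begin{equation}\label{vector}
\mu(A)=\ip{y}{Ay}-\ip{1}{A1},\qquad A\in\mathscr{A}_d .
\end{equation}

\subsection{Truncations and majorants}
The first lemma is the device used in complex-variable proofs of Kolmogorov's theorem on conjugate functions. The second is a form of \cite[Lemma 6.22]{JM}.

\begin{lemma}\label{trunc}
Let $H$ be a Herglotz function, let $t>0$, and put $g:=H(t+H)^{-1}$ and $h:=1-g=t(t+H)^{-1}$. Then $g^*g\leq\re g$ and $h^*h\leq\re h$ at every point of $\ball$, and also at $rL$ for $r<1$. In particular, $g$ and $h$ are contractive Herglotz functions. Moreover $\|g\|_2^2\leq|H(0)|/t$, and $\re\Tr g(Z)>1/4$ whenever $\|H(Z)\|>t$.
\end{lemma}
\begin{proof}
At each point of $\ball$,
$$ \re h-h^*h=\re g-g^*g=t\,(t+H^*)^{-1}(\re H)(t+H)^{-1}\geq0 . $$
Evaluating at the compressions of $rL$ to the polynomials of degree at most $n$, and letting $n\to\infty$, gives the inequalities at $rL$. Applying the first of them to the vector $1$ and letting $r\uparrow1$ gives $\|g\|_2^2\leq\re g(0)\leq|H(0)|/t$. Finally $H=tg(1-g)^{-1}$, so $\|H(Z)\|>t$ forces $\|g(Z)\|>1/2$. Then $\re\Tr g(Z)\geq\Tr g(Z)^*g(Z)>1/4$.
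\end{proof}

\begin{lemma}\label{major}
For $f\in\hardy$ the series
$$ V_f(Z):=\|f\|_2^2\,I+2\sum_{\gamma\neq\emptyset}\ip{fz^\gamma}{f}Z^\gamma $$
is a Herglotz function, and $f(Z)^*f(Z)\leq\re V_f(Z)$ on $\ball$.
\end{lemma}
\begin{proof}
If $f$ is a polynomial then $f(L)^*f(L)=\re V_f(L)$, and the claim is the Schwarz inequality for $P_Z$. In general the vectors $fz^\gamma$, $|\gamma|=k$, are orthogonal and of norm $\|f\|_2$. By Bessel's inequality each homogeneous part of $V_f$ has norm at most $2\|f\|_2^2$. By (\ref{hom}) and dominated convergence, $V_f(Z)$ depends continuously on $f\in\hardy$, and we may pass to the limit.
\end{proof}

\section{A capacity on the closed row-ball}\label{cap}

\subsection{The trace kernel}
For $Y\in\overline{\B^d_m}$ define
$$ k_Y(Z):=\sum_\alpha\overline{\Tr Y^\alpha}\;Z^\alpha,\qquad Z\in\ball . $$
We have $\sum_{|\alpha|=k}|\Tr Y^\alpha|^2\leq m\sum_{|\alpha|=k}\Tr Y^\alpha(Y^\alpha)^*\leq m^2\|Y\|^{2k}$. So $k_Y$ is an NC function. If $\|Y\|<1$ then $k_Y\in\hardy$ and $\ip{k_Y}{f}=\Tr f(Y)$.

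\begin{lemma}\label{pos}
For every $Y\in\cball$, $k_Y$ is a Herglotz function.
\end{lemma}
\begin{proof}
Since $k_{rY}(Z)=k_Y(rZ)$, we may assume that $\|Y\|<1$. We use the fact that a strict row contraction of matrices is similar to a column contraction (compare \cite[Section 2]{JMS}). Let $\overline Y$ be the entrywise conjugate of $Y$. The series $P:=\sum_\alpha(\overline Y{}^\alpha)^*\,\overline Y{}^\alpha$ converges, because its terms of length $k$ have total trace at most $m\|Y\|^{2k}$. Also $P\geq I$ and $\sum_j\overline{Y_j}{}^*P\,\overline{Y_j}=P-I$. Hence $C_j:=P^{1/2}\overline{Y_j}P^{-1/2}$ obeys $\sum C_j^*C_j\leq I$, so that $\|\sum Z_j\otimes C_j\|\leq\|Z\|<1$. As $\Tr C^\alpha=\overline{\Tr Y^\alpha}$,
$$ k_Y(Z)=(\mathrm{id}\otimes\Tr)\Big(I-\sum_jZ_j\otimes C_j\Big)^{-1}. $$
The inverse has positive real part, and the partial trace is a positive map.
\end{proof}

It follows that the symmetric kernel $\kappa(Z,Y):=\re\ip{k_Z}{k_Y}=\re\Tr k_Y(Z)$ is non-negative on $\ball\times\ball$. The next lemma says that moving masses radially inwards, each by a different amount, increases their energy by at most a constant factor.

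\begin{lemma}\label{radial}
For finitely many points $Z^{(i)}\in\ball$, weights $w_i\geq0$ and radii $r_i\in[0,1]$,
$$ \Big\|\sum_iw_i\,k_{r_iZ^{(i)}}\Big\|_2\leq4\,\Big\|\sum_iw_i\,k_{Z^{(i)}}\Big\|_2 . $$
\end{lemma}
\begin{proof}
Fix $Z,Y\in\ball$. The function $u(\lambda):=\kappa(\lambda Z,Y)$ is harmonic and non-negative on the closed unit disk, and $\kappa(rZ,sY)=u(rs)$. If $0\leq s\leq r\leq1$ and $s<1$, then $s^2\leq rs\leq s$, and Harnack's inequality gives
$$ u(rs)\leq\frac{1+s}{1-s}\cdot\frac{1-s^2}{1+s^2}\,u(s)\leq2u(s). $$
The bound $u(rs)\leq 2u(s)$ is trivial if $s=r=1$. By symmetry, for all $r,s\in[0,1]$,
$$ \kappa(rZ,sY)\leq2\kappa(Z,sY)+2\kappa(rZ,Y). $$
Let $g'$ and $g$ be the sums on the left and right of the statement. Summing the last inequality over pairs gives $\|g'\|_2^2\leq4\re\ip{g}{g'}\leq4\|g\|_2\|g'\|_2$.
\end{proof}

\begin{defn}
For $A\subseteq\ball$ and $E\subseteq\cball$ let
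\begin{align*}
c(A)&:=\inf\{\|f\|_2^2:\ f\in\hardy,\ \re\Tr f\geq1\text{ on }A\},\\
\Cp(E)&:=\inf\{c(U\cap\ball):\ U\supseteq E,\ U\text{ open in }\cball\}.
\end{align*}
The set $E$ is \emph{polar} if $\Cp(E)=0$. A property holds \emph{quasi-everywhere} (q.e.) if it holds off a polar set.
\end{defn}

Taking $f=1$ shows that $\Cp\leq1$.

\begin{lemma}\label{dual}
If $F\subset\ball$ is finite and non-empty, then $c(F)^{-1/2}$ is the least norm of a convex combination of the $k_Z$, $Z\in F$. For any $A\subseteq\ball$ we have $c(A)=\sup\{c(F):F\subseteq A\text{ finite}\}$, and the infimum defining $c(A)$ is attained by a Herglotz function. Consequently $\Cp^{1/2}$ is countably subadditive.
\end{lemma}
\begin{proof}
Let $g$ be the convex combination of least norm; $g\neq0$ since $g(0)\geq1$. Minimality gives $\re\ip{k_Z}{g}\geq\|g\|_2^2$ for $Z\in F$. Thus $G_F:=g/\|g\|_2^2$ competes in the definition of $c(F)$, and it is Herglotz by Lemma \ref{pos}. Every competitor $f$ obeys $1\leq\re\ip{g}{f}\leq\|g\|_2\|f\|_2$, so $G_F$ is extremal. For general $A$, a weak cluster point of the bounded net $(G_F)_{F\subseteq A}$ is a Herglotz competitor for $A$ of squared norm at most $\sup_Fc(F)$. Finally, a norm-convergent sum of Herglotz competitors for sets $A_j$ is a competitor for $\bigcup A_j$.
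\end{proof}

\begin{prop}\label{weak}
For $f\in\hardy$ and $t>0$,
$$ \Cp\Big\{X\in\cball:\ \sup_{0\leq r<1}\re\Tr f(rX)>t\Big\}\leq\frac{16\,\|f\|_2^2}{t^2}. $$
\end{prop}
\begin{proof}
Call this set $U$; it is open. Let $g=\sum w_ik_{Z^{(i)}}$ be a convex combination with $Z^{(i)}\in U\cap\ball$, and choose $r_i$ with $\re\Tr f(r_iZ^{(i)})>t$. By Lemma \ref{radial},
$$ t\leq\re\Big\langle\sum w_ik_{r_iZ^{(i)}},f\Big\rangle\leq4\|g\|_2\|f\|_2 . $$
Now apply Lemma \ref{dual}.
\end{proof}

\begin{lemma}\label{blowup}
If $E$ is polar, there is a Herglotz function $G\in\hardy$ with $\re\Tr G(Z)\to\infty$ as $Z\to X$, for every $X\in E$.
\end{lemma}
\begin{proof}
Choose open sets $U_j\supseteq E$ and Herglotz competitors $G_j$ for $U_j\cap\ball$ with $\|G_j\|_2\leq2^{-j}$. Then $G:=\sum G_j$ obeys $\re\Tr G\geq j$ on $U_1\cap\dots\cap U_j\cap\ball$.
\end{proof}

\section{Boundary values of NC functions}\label{bv}

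Let $\delta$ be the Carath\'eodory distance of the convex domain $\B^d_n$, normalized so that $\delta(0,r)=\operatorname{artanh}r$ in the disk. For $X\in\overline{\B^d_n}$ and $M>0$, set
$$ \Gamma_M(X):=\{Z\in\B^d_n:\ \delta(Z,rX)<M\text{ for some }0\leq r<1\}. $$
We say that $f$ has the \emph{admissible limit} $f(X)$ if $f(Z)\to f(X)$ as $Z\to X$ within $\Gamma_M(X)$, for every $M$.

Admissible limits are in particular non-tangential limits. Indeed, suppose that $\|X\|=1$ and $\|Z-X\|<M(1-r)$, where $r=\|Z\|$. The segment from $Z$ to $rX$ has length less than $(M+1)(1-r)$ and stays at distance at least $1-r$ from the boundary. Hence $Z\in\Gamma_{M+1}(X)$.

If $G$ is Herglotz, then $\Tr G$ maps $\B^d_n$ holomorphically into the closed right half-plane. Harnack's inequality therefore gives
\begin{equation}\label{harnack}
\re\Tr G(Z)\leq e^{2M}\sup_{0\leq r<1}\re\Tr G(rX),\qquad Z\in\Gamma_M(X).
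\end{equation}

\begin{thm}[Maximal inequality]\label{max}
Let $H$ be a Herglotz function, let $f\in\hardy$, and put $C_M:=256\,e^{4M}$. For all $t>0$,
$$ \Cp\Big\{X:\sup_{\Gamma_M(X)}\|H\|>t\Big\}\leq\frac{C_M|H(0)|}{t},\qquad
\Cp\Big\{X:\sup_{\Gamma_M(X)}\|f\|>t\Big\}\leq\frac{C_M\|f\|_2^2}{t^2}. $$
\end{thm}
\begin{proof}
Let $g=H(t+H)^{-1}$. If $X$ lies in the first set, then $\sup_r\re\Tr g(rX)>e^{-2M}/4$ by Lemma \ref{trunc} and (\ref{harnack}). By Proposition \ref{weak} that set has capacity at most $256\,e^{4M}\|g\|_2^2\leq C_M|H(0)|/t$. The second inequality follows from the first, since $\|f(Z)\|^2\leq\|V_f(Z)\|$ and $V_f(0)=\|f\|_2^2$.
\end{proof}

\begin{thm}[Existence of boundary values]\label{fatou}
Every $f\in\hardy$, and every Herglotz function $H$, has finite admissible limits quasi-everywhere on $\cball$.
\end{thm}
\begin{proof}
Fix $M$ and $t$. Let $E_{M,t}$ be the set of $X$ with $\limsup\|f(Z)-f(Z')\|>2t$ as $Z,Z'\to X$ in $\Gamma_M(X)$. Polynomials are continuous on $\cball$. So for every polynomial $p$, each $X\in E_{M,t}$ obeys $\sup_{\Gamma_M(X)}\|f-p\|>t$. By Theorem \ref{max}, $\Cp(E_{M,t})\leq C_M\|f-p\|_2^2/t^2$, and hence $E_{M,t}$ is polar. Now take the union over $M\in\N$ and $1/t\in\N$.

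The bounded function $(1+H)^{-1}$ thus has admissible limits q.e. By Theorem \ref{max}, for q.e.\ $X$ the function $1+H$ is bounded on every $\Gamma_M(X)$. Where both statements hold, the limit of $(1+H)^{-1}$ is invertible, and so $H$ has an admissible limit.
\end{proof}

In particular, if $H=(1+B)(1-B)^{-1}$ with $\|B\|_\infty\leq1$, then $I-B(X)$ is invertible q.e., and Fatou's formula holds pointwise:
$$ \re H(X)=(I-B(X)^*)^{-1}\big(I-B(X)^*B(X)\big)(I-B(X))^{-1}\quad\text{q.e.} $$

\begin{thm}[Sharpness]\label{sharp}
A set $E\subseteq\partial\ball$ is polar if and only if some $f\in\mult$ has no radial limit at any point of $E$.
\end{thm}
\begin{proof}
One direction is Theorem \ref{fatou}. Suppose that $E$ is polar, take $G$ from Lemma \ref{blowup}, and let $f:=\exp(i\log(1+G))$, using the principal branch. The holomorphic functional calculus respects direct sums and similarities. Von Neumann's inequality for the right half-plane gives $\|f(Z)\|\leq e^{\pi/2}$. So $f\in\mult$.

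Let $X\in E$ have size $n$. Then $\det f(rX)=e^{i\ell(r)}$, where $\ell(r):=\Tr\log(I+G(rX))$ is continuous and $|\operatorname{Im}\ell|\leq n\pi/2$. The eigenvalues of $G(rX)$ have non-negative real part, so
$$ \re\ell(r)=\log|\det(I+G(rX))|\geq\log\big(1+\re\Tr G(rX)\big)\longrightarrow\infty . $$
Thus $\det f(rX)$ stays away from $0$ and winds around it infinitely often.
\end{proof}

\begin{cor}
If $f\in\hardy$ is cyclic for the left or for the right free shifts, then $f(X)$ is invertible quasi-everywhere.
\end{cor}
\begin{proof}
Suppose that $p_jf\to1$ for polynomials $p_j$; the other case is the same. If $f(X)$ exists and is not invertible, then $\|p_j(X)f(X)-I\|\geq1$ for every $j$. By Theorem \ref{max} the set of such $X$ has capacity at most $4C_1\|p_jf-1\|_2^2$, which tends to $0$.
\end{proof}

\section{Polar sets and the NC Lebesgue decomposition}\label{null}

In this section a \emph{measure} is a positive Borel measure $\sigma$ on $\cball$ with $\sum_nn\,\sigma(\overline{\B^d_n})<\infty$. It defines an NC measure and a Herglotz function,
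$$ \mu_\sigma(A):=\int\Tr P_X(A)\,d\sigma(X),\qquad G_\sigma:=\int k_Y\,d\sigma(Y). $$
The \emph{energy} of $\sigma$ is $\|G_\sigma\|_2^2=\sum_\alpha|\mu_\sigma(L^\alpha)|^2$. Let
$$ S_\sigma:=\Big\{X:\ \sup_{0\leq r<1}\re\Tr G_\sigma(rX)=\infty\Big\}. $$
This is a Borel set, and it is polar by Theorem \ref{max}.

\begin{thm}\label{ac}
For a measure $\sigma$ the following are equivalent:
\begin{enumerate}
\item $\mu_\sigma$ is an absolutely continuous NC measure;
\item $\sigma$ vanishes on all Borel polar sets;
\item $\sigma(S_\sigma)=0$;
\item $\sigma$ is a countable sum of measures of finite energy.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $E$ be a Borel polar set, take $G$ from Lemma \ref{blowup}, and put $g_t:=G(t+G)^{-1}$. By Lemma \ref{trunc}, $\re\Tr g_t\geq0$ everywhere and $\liminf_{r\uparrow1}\re\Tr g_t(rX)\geq1/4$ on $E$. Fatou's lemma and (\ref{vector}) give
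$$ \tfrac14\sigma(E)\leq\liminf_{r\uparrow1}\re\mu_\sigma(g_t(rL))=\re\big(\ip{y}{g_t(L)y}-g_t(0)\big). $$
The $g_t$ are contractive and $\|g_t\|_2\to0$ as $t\to\infty$, so the right side tends to $0$.

(2)$\Rightarrow$(3) holds because $S_\sigma$ is polar.

(3)$\Rightarrow$(4). Let $\sigma_j$ be the restriction of $\sigma$ to the set where $j-1\leq\sup_r\re\Tr G_\sigma(rX)<j$. Then $\sigma=\sum\sigma_j$. By Lemma \ref{pos}, $\re\Tr G_{\sigma_j}\leq\re\Tr G_\sigma$, so for all $r<1$,
$$ \sum_\alpha r^{|\alpha|}|\mu_{\sigma_j}(L^\alpha)|^2=\int\re\Tr G_{\sigma_j}(rX)\,d\sigma_j(X)\leq j\,\sigma(\cball). $$

(4)$\Rightarrow$(1). Let $\nu$ be an NC measure with square-summable moments. For a polynomial $p$ the numbers $\nu(p^*L^\alpha)$ are square-summable, so $a\mapsto\nu(p^*a)$ is $\|\cdot\|_2$-continuous on $\A$. Hence
$$ \nu(a^*a)=\sup_p\big(2\re\nu(p^*a)-\nu(p^*p)\big) $$
is lower semicontinuous. A countable sum of non-negative lower semicontinuous functions is again lower semicontinuous.
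\end{proof}

The next result is an analogue of de la Vall\'ee Poussin's theorem. A tuple is \emph{irreducible} if it has no non-trivial joint invariant subspace.

\begin{thm}\label{dlvp}
Suppose that $\sigma$ is carried by irreducible points. Let $\sigma_2$ be its restriction to $S_\sigma$ and let $\sigma_1:=\sigma-\sigma_2$. Then $(\mu_\sigma)_{ac}=\mu_{\sigma_1}$ and $(\mu_\sigma)_s=\mu_{\sigma_2}$.
\end{thm}
\begin{proof}
Since $S_{\sigma_1}\subseteq S_\sigma$, Theorem \ref{ac} shows that $\mu_{\sigma_1}$ is absolutely continuous. Thus $\mu_{\sigma_1}\leq(\mu_\sigma)_{ac}$.

For the reverse inequality we need a Herglotz function which blows up in every direction. Take $G$ from Lemma \ref{blowup} for the set $S_\sigma$, and let $V:=\sum_\alpha(2d)^{-|\alpha|}V_{Gz^\alpha}$. Let $X\in S_\sigma$ be irreducible. By Lemma \ref{major}, for $1/2\leq r<1$,
$$ \ip{v}{\re V(rX)v}\geq\sum_\alpha(8d)^{-|\alpha|}\|G(rX)X^\alpha v\|^2\geq c_X\|G(rX)\|^2\|v\|^2 $$
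for some $c_X>0$. The last step holds by compactness: every $v\neq0$ is cyclic for $X$, so $\sum(8d)^{-|\alpha|}\|AX^\alpha v\|^2>0$ whenever $\|A\|=\|v\|=1$. Hence $h_t:=t(t+V)^{-1}$ obeys $h_t(rX)\to0$ as $r\uparrow1$, for $\sigma_2$-almost every $X$.

Fix a polynomial $p$ and let $a_{t,r}:=p(L)h_t(rL)\in\A$. By Lemma \ref{trunc} and dominated convergence,
$$ \mu_{\sigma_2}(a_{t,r}^*a_{t,r})\leq\|p\|_\infty^2\int\re\Tr h_t(rX)\,d\sigma_2(X)\longrightarrow0\qquad(r\uparrow1). $$
If we let $r\uparrow1$ and then $t\to\infty$, then $a_{t,r}\to p(L)$ strongly. So $a_{t,r}1\to p$, and $\mu_{\sigma_1}(a_{t,r}^*a_{t,r})\to\mu_{\sigma_1}(p^*p)$ by (\ref{vector}). Applying (\ref{lsc}) along a diagonal sequence gives $(\mu_\sigma)_{ac}(p^*p)\leq\mu_{\sigma_1}(p^*p)$. The two NC measures thus agree on every $p^*p$, and by polarization they are equal.
\end{proof}

\begin{thm}\label{nullsets}
A Borel set $E\subseteq\cball$ is polar if and only if $\sigma(E)=0$ for every measure $\sigma$ such that $\mu_\sigma$ is absolutely continuous.
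\end{thm}
\begin{proof}
By Theorem \ref{ac}, it suffices to find a probability measure of finite energy on a given non-polar Borel set. We first show that $\Cp$ is continuous along increasing sequences. For any $E\subseteq\cball$, let $\mathcal K_E$ be the convex set of all $f\in\hardy$ with $\re\Tr f(X)\geq1$ q.e.\ on $E$. We claim that
\begin{equation}\label{qe}
\Cp(E)=\inf\{\|f\|_2^2:\ f\in\mathcal K_E\}.
\end{equation}
If $U\supseteq E$ is open, every competitor for $c(U\cap\ball)$ lies in $\mathcal K_E$; this gives `$\geq$'. Conversely, let $f\in\mathcal K_E$ and $0<\eta<1/2$, and choose a polynomial $p$ with $\|f-p\|_2\leq\eta^2$. Up to a polar set, $E$ is covered by the open sets
$$ \{X:\ \re\Tr p(X)>1-2\eta\}\qquad\text{and}\qquad\{X:\ \sup_r\re\Tr(f-p)(rX)>\eta\}. $$
By subadditivity and Proposition \ref{weak}, $\Cp(E)^{1/2}\leq\|p\|_2/(1-2\eta)+4\eta$. Letting $\eta\downarrow0$ proves (\ref{qe}).

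The set $\mathcal K_E$ is closed. Indeed, if $f^{(j)}\in\mathcal K_E$ and $f^{(j)}\to f$, then by Proposition \ref{weak} the set $\{X\in E:\re\Tr f(X)<1-\eta\}$ has capacity at most $16\|f^{(j)}-f\|_2^2/\eta^2\to0$. Being convex, $\mathcal K_E$ is weakly closed. Now let $E_j\uparrow E$, and choose $f^{(j)}\in\mathcal K_{E_j}$ with $\|f^{(j)}\|_2^2\leq\Cp(E_j)+1/j$. Any weak cluster point lies in $\bigcap_j\mathcal K_{E_j}=\mathcal K_E$. Hence $\Cp(E)=\lim\Cp(E_j)$.

So $\Cp$ is finite, monotone, outer regular and continuous along increasing sequences. By Choquet's theorem \cite[Theorem 30.13]{Kechris}, a non-polar Borel set contains a compact set $K$ with $\Cp(K)>0$. This $K$ meets only finitely many levels. By Lemma \ref{dual}, the $1/j$-neighbourhood of $K$ in these levels carries a finitely supported probability measure of energy at most $2/\Cp(K)$. A weak-$*$ cluster point of these measures is carried by $K$. Its energy is finite, because the moments converge along a subsequence.
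\end{proof}

\begin{eg}\label{real}
Let $d\geq4$, fix unitary $n\times n$ matrices $U_1,\dots,U_d$, and let $E$ be the set of row co-isometries $(x_1U_1,\dots,x_dU_d)$, with $x$ in the unit sphere of $\mathbb R^d$. This set meets each circle $\{e^{i\theta}X\}$ in at most two points, so it is null for every rotation-invariant measure. The image of normalized surface measure has energy at most
$$ n^2\sum_k\iint(x\cdot y)^k\,dx\,dy\leq4n^2\iint|x-y|^{-2}\,dx\,dy<\infty . $$
So every $f\in\hardy$ has admissible limits at almost every point of $E$. For non-null sets of this kind when $n=1$, compare \cite[Corollary 11.3]{DH}.
\end{eg}

\section{The Radon--Nikodym derivative as a boundary integral}\label{RN}

\subsection{Boundary measures for the Fock space}
We prove the integral formulae for every rotation-invariant family of measures which gives the correct answer on polynomials.

\begin{defn}
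A \emph{Lebesgue sequence} consists of probability measures $\sigma_n$ on $\overline{\B^d_{N_n}}$ and unit vectors $v_n\in\C^{N_n}$ such that each $\sigma_n$ is invariant under $X\mapsto e^{i\theta}X$, and
\begin{equation}\label{leb}
\lim_n\int\ip{X^\alpha v_n}{X^\beta v_n}\,d\sigma_n(X)=\delta_{\alpha,\beta}\qquad\text{for all words }\alpha,\beta .
\end{equation}
\end{defn}

\begin{eg}\label{clark}
Let $\mathcal P_n\subset\hardy$ be the polynomials of degree at most $n$, and let $v_n=1$. For a unit vector $u=(u_\gamma)_{|\gamma|=n+1}$, define a tuple $X_u$ on $\mathcal P_n$ by
$$ X_{u;j}\,z^\alpha:=z^{j\alpha}\quad(|\alpha|<n),\qquad X_{u;j}\,z^\alpha:=u_{j\alpha}\cdot1\quad(|\alpha|=n). $$
This rank-one perturbation of the truncated shift obeys $\sum_jX_{u;j}X_{u;j}^*=I$. Let $\sigma_n$ be the law of $\zeta X_u$, where $\zeta$ and $u$ are independent and uniform on the unit circle and the unit sphere. The integral in (\ref{leb}) equals $\delta_{\alpha,\beta}$ once $n\geq|\alpha|,|\beta|$. So $(\sigma_n,v_n)$ is a Lebesgue sequence carried by row co-isometries.
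\end{eg}

Fix any Lebesgue sequence and write $v=v_n$. By rotation invariance $G_{\sigma_n}$ is constant, so $\sigma_n$ has finite energy. By Theorems \ref{fatou} and \ref{ac}, elements of $\hardy$ and Herglotz functions have admissible limits $\sigma_n$-almost everywhere. (Polar sets lie in Borel polar sets, by outer regularity.)

\begin{thm}\label{inner}
For all $f,g\in\hardy$, $\displaystyle\ \ip{f}{g}=\lim_n\int\ip{f(X)v}{g(X)v}\,d\sigma_n(X)$.
\end{thm}
\begin{proof}
By rotation invariance and (\ref{hom}),
$$ \int\|f(rX)v\|^2\,d\sigma_n=\sum_kr^{2k}\int\|f_k(X)v\|^2\,d\sigma_n\leq\|f\|_2^2 . $$
By Fatou's lemma, $f\mapsto f(X)v$ is a contraction from $\hardy$ into $L^2(\sigma_n;\C^{N_n})$. The formula holds for polynomials by (\ref{leb}), and it extends by density.
\end{proof}

There is a corresponding estimate for adjoints. It has an error term, which comes from the fact that $X^*$ need not annihilate $v$.

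\begin{lemma}\label{adj}
If $a\in\mult$ and $p$ is a polynomial of degree at most $D$, then
$$ \limsup_n\int\|a(X)^*p(X)v\|^2\,d\sigma_n\leq\|a(L)^*p\|_2^2+(D+1)\,\|p\|_2^2\,\|a-a(0)\|_2^2 . $$
\end{lemma}
\begin{proof}
View $X$ as a contraction from $d$ copies of $\C^{N_n}$ into one. Let $\eta$ be the column with $X^\gamma v$ in position $j$ and zeros elsewhere. Then
$$ \|(I-X^*X)\eta\|^2\leq\|\eta\|^2-\|X\eta\|^2=\|X^\gamma v\|^2-\|X_jX^\gamma v\|^2, $$
and the integral of the right side tends to $0$ by (\ref{leb}). So the $L^2(\sigma_n)$-norm of $X_i^*X_jX^\gamma v-\delta_{i,j}X^\gamma v$ tends to $0$. By induction on $|\alpha|$,
\begin{equation}\label{cancel}
\big\|(X^\alpha)^*X^\beta v-\big((L^\alpha)^*z^\beta\big)(X)v\big\|_{L^2(\sigma_n)}\longrightarrow0\qquad\text{whenever }|\alpha|\leq|\beta| .
\end{equation}

For $r<1$ write
$$ a(rX)^*p(X)v=\sum_{j\leq D}\xi_{j,r}(X),\qquad \xi_{j,r}(X):=\sum_{l-k=j}r^k\,a_k(X)^*p_l(X)v . $$
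Since $\xi_{j,r}(e^{i\theta}X)=e^{ij\theta}\xi_{j,r}(X)$, the summands are orthogonal in $L^2(\sigma_n)$. For $j<0$, (\ref{hom}) and the Cauchy--Schwarz inequality give $\|\xi_{j,r}(X)\|^2\leq\|p\|_2^2\sum_{l=0}^D\|a_{l-j}\|_2^2$. Summing over $j<0$ and letting $r\uparrow1$, by dominated convergence,
$$ \int\|a(X)^*p(X)v\|^2\,d\sigma_n\leq\sum_{j=0}^D\int\|\xi_{j,1}\|^2\,d\sigma_n+(D+1)\,\|p\|_2^2\,\|a-a(0)\|_2^2 . $$
By (\ref{cancel}) and (\ref{leb}), the $j$th integral on the right converges to the squared norm of the degree $j$ part of the polynomial $a(L)^*p$.
\end{proof}

\subsection{Recovering the absolutely continuous part}

\begin{thm}[Boundary formula for $\mu_{ac}$]\label{main}
Let $\mu$ be an NC measure. Let $W(X):=\re H_\mu(X)$ be the admissible limit of its Poisson transform, and put $W_\eps:=W(I+\eps W)^{-1}$. For a polynomial $p$ let
$$ J_n(\eps):=\int\ip{p(X)v}{W_\eps(X)\,p(X)v}\,d\sigma_n(X). $$
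Then $\limsup_nJ_n(\eps)\leq\mu_{ac}\big((p^\mrt)^*p^\mrt\big)$ for every $\eps>0$, and
$$ \lim_{\eps\downarrow0}\,\liminf_nJ_n(\eps)=\lim_{\eps\downarrow0}\,\limsup_nJ_n(\eps)=\mu_{ac}\big((p^\mrt)^*p^\mrt\big). $$
\end{thm}
\begin{proof}
For an NC measure $\nu$ write $\nu[q]:=\nu((q^\mrt)^*q^\mrt)$.

\emph{Upper bound.} Let $q$ be a polynomial, and let $H'$ be the Taylor polynomial of $H_\mu$ of degree $\deg q$. Checking on monomials, (\ref{herg}) gives $\re\ip{q}{H'q}=\mu[q]$. By rotation invariance, the terms of $H_\mu$ of higher degree contribute nothing to $\int\ip{q(X)v}{H_\mu(rX)q(X)v}\,d\sigma_n$. Fatou's lemma and (\ref{leb}) therefore give
$$ \int\ip{q(X)v}{W(X)q(X)v}\,d\sigma_n\leq\re\int\ip{q(X)v}{H'(X)q(X)v}\,d\sigma_n\longrightarrow\mu[q]. $$
For any positive semi-definite matrix $W$ we have $\ip{\xi}{W_\eps\xi}=\min_\eta\big(\ip{\eta}{W\eta}+\eps^{-1}\|\xi-\eta\|^2\big)$. Taking $\xi=p(X)v$ and $\eta=q(X)v$ yields
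$$ \limsup_nJ_n(\eps)\leq\mu[q]+\eps^{-1}\|p-q\|_2^2 . $$
By (\ref{lsc}) there are polynomials $q\to p$ along which $\mu[q]\to\mu_{ac}[p]$. Hence $\limsup_nJ_n(\eps)\leq\mu_{ac}[p]$.

\emph{Lower bound.} Take $T$, $x$ and $a=a_\eps$ from Theorem \ref{JMthm}, and put $\tilde T:=U_\mrt TU_\mrt$. Then $\mu_{ac}[p]=\|\tilde T^{1/2}p\|_2^2$ and $a(L)a(L)^*=(I+\eps\tilde T)^{-1}$. Polarizing the formula for $\|p\,x^\mrt\|_2^2$ and comparing with (\ref{herg}) shows that $V_x=1+\eps H_{\mu_{ac}}$. By Lemma \ref{major},
$$ x(Z)^*x(Z)\leq I+\eps\re H_{\mu_{ac}}(Z)\leq I+\eps\re H_\mu(Z),\qquad Z\in\ball . $$
Inverting and passing to the boundary gives $(I+\eps W(X))^{-1}\leq a(X)a(X)^*$ almost everywhere. That is,
$$ \eps\,W_\eps(X)\geq I-a(X)a(X)^* . $$
By (\ref{leb}) and Lemma \ref{adj}, with $D=\deg p$,
\begin{equation}\label{lower}
\liminf_nJ_n(\eps)\geq\ip{p}{\tilde T(I+\eps\tilde T)^{-1}p}-(D+1)\,\|p\|_2^2\;\frac{\|a_\eps-a_\eps(0)\|_2^2}{\eps}.
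\end{equation}
As $\eps\downarrow0$, the first term on the right increases to $\mu_{ac}[p]$.

It remains to show that the second term tends to $0$. Since $a(L)^*1=\overline{a(0)}$, we have $(I+\eps\tilde T)^{-1}1=\overline{a_\eps(0)}\,a_\eps$. In particular $|a_\eps(0)|^2=\ip{1}{(I+\eps\tilde T)^{-1}1}\to1$. Let $\rho$ be the spectral measure of $\tilde T$ for the vector $1$, so that $\int s\,d\rho(s)=\mu_{ac}(I)<\infty$. The vector $\overline{a_\eps(0)}\,(a_\eps-a_\eps(0))$ is the non-constant part of $(I+\eps\tilde T)^{-1}1-1$. Therefore
$$ |a_\eps(0)|^2\,\frac{\|a_\eps-a_\eps(0)\|_2^2}{\eps}\leq\int\frac{\eps s^2}{(1+\eps s)^2}\,d\rho(s). $$
The integrand is at most $s$ and tends to $0$ pointwise, so the integral tends to $0$.
\end{proof}

When $d=1$ we may take $N_n=1$ and $\sigma_n$ equal to normalized arc length. Theorem \ref{main} then reads $\mu_{ac}(|p|^2)=\int|p|^2W\,d\theta/2\pi$, which is Fatou's theorem. In general it gives the expected tests for singular measures and inner functions.

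\begin{cor}
An NC measure is singular if and only if $\int\ip{v}{W(I+W)^{-1}v}\,d\sigma_n\to0$. A contractive $B\in\mult$ is inner, meaning that $B(L)$ is an isometry, if and only if $\int\|B(X)v\|^2\,d\sigma_n\to1$.
\end{cor}
\begin{proof}
For the first claim take $p=1$ in Theorem \ref{main}, and note that $W_\eps\leq\eps^{-1}W_1$ for $\eps\leq1$. For the second, the limit equals $\|B\|_2^2$ by Theorem \ref{inner}. Every diagonal entry of the positive operator $I-B(L)^*B(L)$ in the monomial basis equals $1-\|B\|_2^2$.
\end{proof}

\begin{remark}\label{needed}
For $d\geq2$ the form of these formulae is forced. Every row contraction of size $N$ obeys $\sum_{|\alpha|=k}\Tr(X^\alpha)^*X^\alpha\leq N$, whereas $\sum_{|\alpha|=k}\|z^\alpha\|_2^2=d^k$. So (\ref{leb}) requires $N_n\to\infty$, and it cannot hold with the normalized trace in place of a vector state. This is why the tracial integrals of \cite{PV} give a different space.

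The truncation is also needed. The function $H=(1+z_1)(1-z_1)^{-1}$ is the transform of a singular NC measure, since $z_1$ is inner \cite[Corollary 6.29]{JM}. In Example \ref{clark}, however,
$$ \ip{1}{H(\zeta X_u)1}=\frac{1+\zeta^{n+1}u_{1\cdots1}}{1-\zeta^{n+1}u_{1\cdots1}}, $$
and $|u_{1\cdots1}|<1$ almost surely. Hence $\int\ip{v}{Wv}\,d\sigma_n=1$ for every $n$. The singular part shows itself only as a failure of uniform integrability across the levels.
\end{remark}

All of our boundary points are matrices. In infinite dimensions a Herglotz function need not have a bounded limit even at the absolutely continuous point $R$, and there the strong resolvent limit of \cite{JM} is the appropriate substitute. We do not know whether \emph{bounded} NC functions have strong radial limits almost everywhere in every direct integral decomposition of an absolutely continuous row isometry.

\end{document}
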